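\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\pair}[2]{\left\langle #1 , #2\right\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\size}{size}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Formulas and positivity for the whole based ring\\ of the lowest two-sided cell}
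\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t_w$ be a basis element of the asymptotic Hecke algebra of an extended affine Weyl group, regarded as an element of the completed affine Hecke algebra. For every $w$ in the lowest two-sided cell and every $x$, we compute the coefficient of $T_x$ in $t_w$ in terms of generalized exponents and periodic Kazhdan--Lusztig polynomials. Up to an explicit sign, its numerator is positive for all $x$ outside explicit strips around the walls, and for all $x$ when $w$ is in the canonical left cell. Inside the strips positivity can fail. We also give a closed formula for $t_w$ in the Kazhdan--Lusztig basis. It proves a positivity conjecture of Kazhdan for the lowest cell. We show that this conjecture is false for the subregular cell in type $\tilde A_2$.
\end{abstract}

\section{Introduction}
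Let $G^\vee$ be a complex connected reductive group with weight lattice $X$ and Weyl group $W$. Let $\HH$ be the Hecke algebra of $\Waff=W\ltimes X$ over $\A=\Z[v^{\pm1}]$, with parameter $q=v^2$, and let $J$ be the asymptotic Hecke algebra. Lusztig's homomorphism $\psi\colon\HH\to J\otimes\A$ becomes an isomorphism after completion \cite{CellsII}. Each basis element $t_w$ of $J$ therefore has expansions
\[
\psi^{-1}(t_w)=\sum_{x\in\Waff}a_{x,w}T_x=\sum_{x\in\Waff}c_{x,w}C'_x,\qquad a_{x,w},\,c_{x,w}\in\Z((v^{-1})),
\]
in the standard and Kazhdan--Lusztig bases. Dawydiak computed these for $\SL_2$ \cite{SL2}, and proved in general that the $a_{x,w}$ are rational functions \cite{Plancherel}. In \cite[Thm.~1]{Daw} he gave a formula for $a_{x,w}$ in terms of generalized exponents, and deduced a positivity property. There $w$ lies in the lowest two-sided cell $\cc_0$, its left cell satisfies a hypothesis on the dual of the Steinberg basis, and $x$ is a sufficiently dominant translation. We remove the hypothesis on the left cell and the hypothesis on $x$, and then study how far the positivity extends.

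The coefficients are unchanged on passing to a finite cover of $G^\vee$, and are multiplicative for products. So we assume that $G^\vee$ is simple and simply connected. Let $h$ be its Coxeter number, $w_0\in W$ the longest element, $N=\ell(w_0)$, and $P_W$ the Poincar\'e polynomial of $W$. Write $\varpi^\lambda\in\Waff$ for translation by $\lambda$, and $\det(x)=\pm1$ for the determinant of the linear part of $x\in \Waff$.

Let $A_0$ be the fundamental alcove. For a positive root $\alpha$ put $k_\alpha(x)=\lfloor\pair{xp}{\alpha^\vee}\rfloor$, where $p\in A_0$. Then $|k_\alpha(x)|$ counts the $\alpha$-hyperplanes separating $A_0$ from $xA_0$. Call $x$ \emph{dominant} if all $k_\alpha(x)\geq0$, and set
\[
\depth(x)=\min_{\alpha>0}|k_\alpha(x)|,\qquad \size(x)=\max_{\alpha>0}|k_\alpha(x)|,\qquad
B=\{y\in\Waff\mid k_\alpha(y)=0\text{ for all simple }\alpha\}.
\]
The set $B$ has $\#W$ elements. It carries the involution $y\mapsto\hat y=my$, where $m=\varpi^\rho w_0$. By \cite{Shi}, $\cc_0$ consists of the elements of positive depth, and each of them is uniquely of the form
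\[
w=y^{-1}w_0\varpi^\lambda z,\qquad y,z\in B,\quad\lambda\in X^+.
\]
The canonical left cell is given by $z=m$.

For $\mu\in X$ let $\chi_\mu$ be given by Weyl's character formula; it is zero or an irreducible character up to sign. Let $\mathcal N^\vee$ be the nilpotent cone of $G^\vee$. We extend
\[
\E(\operatorname{ch}V)=\sum_i\dim\left(V\otimes\mathcal O(\mathcal N^\vee)_i\right)^{G^\vee}q^{-i}\in\N[q^{-1}],
\]
the generating function of the generalized exponents of $V$, linearly to virtual characters. Finally, let $H_x=v^{-\ell(x)}T_x$, and let $\theta_\mu$ be the Bernstein elements. For $u\in W$ and $y\in B$ define
\begin{equation}\label{eq beta}
\beta_{u,y}=\sum_{\mu\in X}\beta_{u,y}(\mu)\theta_\mu\qquad\text{by}\qquad H_u^{-1}C'_{y^{-1}w_0}=\beta_{u,y}\,C'_{w_0}.
\end{equation}
Only finitely many $\beta_{u,y}(\mu)$ are nonzero. We show in Lemma \ref{lem beta} that they are stable values of antispherical Kazhdan--Lusztig polynomials, that is, periodic polynomials in the sense of \cite{Generic}. In particular they lie in $\N[v^{-1}]$.

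\begin{theorem}\label{thm formula}
Let $w=y^{-1}w_0\varpi^\lambda z\in\cc_0$ and let $x\in\Waff$ be arbitrary. Write $x^{-1}=u\varpi^\gamma r^{-1}$ with $u,r\in W$ and $\varpi^\gamma r^{-1}$ dominant, and put $\varepsilon=\det(u\hat z)$. Then
\[
a_{x,w}=\varepsilon\,\frac{v^{N-\ell(x)}}{P_W(q)}\sum_{\mu,\nu\in X}\beta_{r,y}(\mu)\,\beta_{u,\hat z}(\nu)\;\E\!\left(\chi_\lambda\,\chi_{\gamma+\mu-\nu-\rho}\right).
\]
\end{theorem}

\begin{theorem}\label{thm positivity}
Keep the notation of Theorem \ref{thm formula}, and let $k=\min(\size(y),\size(\hat z))$.
\begin{enumerate}
\item[(a)] If $\depth(x)>k$, then $\varepsilon P_W(q)\,a_{x,w}\in\N[v^{\pm1}]$. This applies to every $w\in\cc_0$ once $\depth(x)\geq h-1$.
\item[(b)] If $k=0$, then $P_W(q)\,a_{x,w}\in\pm\N[v^{\pm1}]$ for every $x\in\Waff$.
\end{enumerate}
\end{theorem}

Part (b) covers the right cell of $w_0$ and the canonical left cell. For the latter there is a formula without cancellation, in terms of the antispherical polynomials $n_{g,g'}\in\N[v^{-1}]$ recalled in Section \ref{subsection lowest}.

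\begin{cor}\label{cor canonical}
If $w=y^{-1}w_0\varpi^\lambda m$, then for every $x$, written as in Theorem \ref{thm formula},
\[
a_{x,w}=(-1)^{\ell(u)}\,\frac{v^{N-\ell(x)-\ell(u)}}{P_W(q)}\sum_{\nu\in X^+}n_{\varpi^\gamma r^{-1},\,\varpi^{\nu+\rho}y}\;\E(\chi_\lambda\chi_\nu).
\]
\end{cor}

One would like positivity for all $x$ and all $w\in\cc_0$, or at least for all $x,w\in\cc_0$. Both statements are false.

\begin{theorem}\label{thm failure}
\begin{enumerate}
\item[(a)] In type $\tilde A_2$, Theorem \ref{thm positivity} (a) fails for some $w\in\cc_0$ and some $x$ of depth $h-2$.
\item[(b)] In type $\tilde A_2$, there are $w\in\cc_0$ and $x$ with $P_W(q)\,a_{x,w}=v^{-7}(q^{-6}+q^{-5}+2q^{-4}-q^{-1})$.
\item[(c)] In type $\tilde A_3$, there are $x,w\in\cc_0$ with $P_W(q)\,a_{x,w}=v^{-13}-v^{-11}$.
\end{enumerate}
\end{theorem}

The function in (b) changes sign on $1<q<\infty$, so no other choice of denominator of constant sign there restores positivity. By (a), the bound $h-1$ is sharp in type $\tilde A_2$. We do not know the best bound in other types.

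\begin{rem}\label{rem compare}
When $y$ and $\hat z$ have length zero, the sum in Theorem \ref{thm formula} has one term, of the same shape as \cite[Thm.~1]{Daw}. This includes the case of $\SL_2$. In general there are several terms, even when the hypothesis of \cite{Daw} holds. In type $\tilde A_2$, for the canonical distinguished involution $d=mw_0m$ and $\gamma$ strictly dominant, the values \eqref{eq A2 table} below give
\[
v^{\ell(x)}P_W(q)\,a_{x,d}=
\begin{cases}
\E(\chi_\gamma)+q\,\E(\chi_{\gamma-\rho})&\text{if }x=\varpi^{-\gamma},\\
-\E(\chi_{\gamma-2\rho})-q^{-1}\E(\chi_{\gamma-\rho})&\text{if }x=\varpi^{\gamma},
\end{cases}
\]
whereas \cite[Cor.~2]{Daw} has the single term $\E(\chi_\gamma)$. The reason is that \cite{Daw} treats the $t_w$ as multiples of matrix units for the Steinberg basis. They are multiples of matrix units for the Kazhdan--Lusztig basis, and the two descriptions differ by the conjugation in \cite[Thm.~2.5]{XiIII}. So Theorem \ref{thm formula} corrects the formula of \cite{Daw} as well as extending it.
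\end{rem}

\subsection{The Kazhdan--Lusztig basis}
In the basis $\{C'_x\}$, positivity holds without any exception. Write $C'_x=\sum_gp_{g,x}H_g$.

\begin{theorem}\label{thm KL}
Let $w=y^{-1}w_0\varpi^\lambda z\in\cc_0$. Then $c_{x,w}=0$ unless $x=y^{-1}w_0\varpi^\nu z'$ with $\nu\in X^+$ and $z'\in B$. In that case
\[
c_{x,w}=(-1)^{\ell(x)-\ell(w)}\,v^{-N}\sum_{g\ \mathrm{dominant}}p_{w_0g,\;w_0\varpi^\lambda\hat z}\;\,p_{w_0g,\;w_0\varpi^\nu\hat z'}.
\]
In particular, $(-1)^{\ell(x)-\ell(w)}c_{x,w}\in\N[v^{-1}]$ for all $x\in\Waff$ and all $w\in\cc_0$.
\end{theorem}

Conjecture 1.2 of \cite{SL2}, attributed to Kazhdan in \cite{Plancherel}, predicts for every $w\in \Waff$ that $c_{x,w}$ is a polynomial in $v^{-1}$ with coefficients of one sign, this sign alternating with $\ell(x)$. It was proved in \cite{SL2} for $\tilde A_1$. Theorem \ref{thm KL} proves it for the lowest cell in every type, up to the normalization of the sign of $t_w$.

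\subsection{Other cells}
The conjecture does not extend to all cells, however the signs are normalized.

\begin{theorem}\label{thm subregular}
In type $\tilde A_2$, let $s_0$ be the affine simple reflection and $d=s_0w_0s_0$. Then
\[
c_{d,s_0}=-v^{-3}+v^{-5}+O(v^{-6}).
\]
\end{theorem}

\subsection{Relation to earlier work}
The idea of evaluating $a_{x,w}$ as a trace on the principal series, and recognizing generalized exponents in the result, is from \cite{Daw}. We carry it out algebraically, using Xi's description of $\cc_0$ \cite{XiI,XiIII}. For finite Weyl groups, $\psi^{-1}$ was described by Neunh\"offer \cite{Neu}.

Our main tool is a duality between the Kazhdan--Lusztig bases of the spherical and antispherical modules (Proposition \ref{prop duality}). It is a form of the inversion formulas of Lusztig \cite{Generic} and Soergel \cite[Thm.~5.1]{Soergel}, and we do not claim it as new. We give a direct proof, by the almost-orthonormality argument familiar from canonical bases, because this proof also inverts the Gram matrix of the cell. The positivity of that inverse is suggested by the Koszulity results of \cite{BM}, which we do not use. The positivity in Lemma \ref{lem antispherical} is also a case of a theorem of Grojnowski and Haiman \cite{GH}.

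\section{Notation and conventions}
\subsection{The affine and asymptotic Hecke algebras}
We have $(H_s-v)(H_s+v^{-1})=0$ and $C'_s=H_s+v^{-1}$. For $g<x$ we have $p_{g,x}\in v^{-1}\N[v^{-1}]$ \cite{KL}. The other Kazhdan--Lusztig basis is $C_x=\sum_g(-1)^{\ell(x)-\ell(g)}\overline{p_{g,x}}H_g$. Put
\[
\be=C'_{w_0}=\sum_{u\in W}v^{\ell(u)-N}H_u,\qquad\bff=C_{w_0}=\sum_{u\in W}(-v)^{N-\ell(u)}H_u.
\]
For $u\in W$ we have $H_u\be=v^{\ell(u)}\be$ and $\bff H_u=(-v)^{-\ell(u)}\bff$. Also $\be^2=v^{-N}P_W(q)\be$. The coefficient of $H_1$ is a trace $\tau$ on $\HH$, and $\tau(H_xH_{g^{-1}})=\delta_{x,g}$.

We normalize $\theta_\mu=H_{\varpi^\mu}$ for $\mu\in X^+$. For $s=s_\alpha$ with $\alpha$ simple,
\begin{equation}\label{eq Bernstein}
H_s\theta_\mu-\theta_{s\mu}H_s=(v-v^{-1})\frac{\theta_\mu-\theta_{s\mu}}{1-\theta_{-\alpha}}.
\end{equation}
We identify $\A[X]$ with the span of the $\theta_\mu$, and write $*$ for its involution $\theta_\mu\mapsto\theta_{-\mu}$. The algebra $\HH$ is free over $\A[X]$, and $\HH\be$ is free of rank one on $\be$. The centre of $\HH$ is $Z=R\otimes\A$, where $R=\bigoplus_{\lambda\in X^+}\Z\chi_\lambda$.

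We use two $\A$-linear anti-involutions of $\HH$, given by $H_x^\flat=H_{x^{-1}}$ and $\sigma(H_x)=\det(x)H_x^{-1}$. They satisfy
\begin{equation}\label{eq sigma}
(C'_x)^\flat=C'_{x^{-1}},\qquad C_x^\flat=C_{x^{-1}},\qquad\sigma(C'_x)=\det(x)C_{x^{-1}},\qquad\sigma(\theta_\mu)=\theta_{-\mu}.
\end{equation}

An element $x$ is dominant if and only if it is minimal in $Wx$. So every $g\in\Waff$ is uniquely $u\varpi^\gamma r^{-1}$ with $\varpi^\gamma r^{-1}$ dominant. Then $\gamma\in X^+$, and
\begin{equation}\label{eq normal form}
\ell(g)=\ell(u)+\ell(\varpi^\gamma)-\ell(r),\qquad H_g=H_u\theta_\gamma H_r^{-1}.
\end{equation}
We have $m^2=1$ and $k_\alpha(my)=\pair{\rho}{\alpha^\vee}-1-k_{-w_0\alpha}(y)$. Hence for $y\in B$,
\begin{equation}\label{eq box}
\hat y\in B,\qquad\ell(\hat y)+\ell(y)=\ell(m),\qquad\size(y)\leq h-2.
\end{equation}

Write $C'_xC'_{x'}=\sum_gh_{x,x',g}C'_g$. The structure constants of $J$ are the coefficients of $v^{a(g)}$ in the $h_{x,x',g}$, where $a$ is Lusztig's $a$-function. If $\mathcal D$ is the set of distinguished involutions, then $1_J=\sum_{d\in\mathcal D}t_d$ and
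\[
\psi(C'_x)=\sum_{d\in\mathcal D}\ \sum_{a(g)=a(d)}h_{x,d,g}\,t_g.
\]
We complete $\HH$ and $J\otimes\A$ by allowing infinite sums with coefficients in $\Z((v^{-1}))$ tending to zero. The bases $\{H_x\}$ and $\{C'_x\}$ give the same completion, and $\psi$ extends to an isomorphism of the completed algebras \cite[Thm.~2.8]{CellsII}. The map $\phi\circ{}^\dagger(-)$ used in \cite{Plancherel,Daw} differs from $\psi$ by $t_w\mapsto(-1)^{a(w)}\det(w)t_w$. This multiplies $a_{x,w}$ by a sign independent of $x$.

\subsection{The lowest two-sided cell}\label{subsection lowest}
For $y\in B$ put $b_y=C'_{y^{-1}w_0}$. We can write $b_y=P_y\be$, where $P_y$ is $H_{y^{-1}}$ plus a combination of shorter $H_g$. We use the following four known results.
\begin{enumerate}
\item[(F1)] For $y,z\in B$ and $\lambda\in X^+$, we have $C'_{y^{-1}w_0\varpi^\lambda z}=\chi_\lambda P_y\be P_z^\flat$. See \cite{Singularities} and \cite[Thm.~2.9]{XiI}; also \cite{Guilhot}.
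\item[(F2)] The map $t_{y^{-1}w_0\varpi^\lambda z}\mapsto\chi_\lambda E_{y,z}$, where $E_{y,z}$ is a matrix unit, is an isomorphism from the summand $J_0$ of $J$ attached to $\cc_0$ onto $\Mat_B(R)$ \cite[Thm.~1.10]{XiI}. The distinguished involutions in $\cc_0$ are the $y^{-1}w_0y$, and $a=N$ on $\cc_0$.
\item[(F3)] For $\lambda\in X^+$, we have $\tau(\chi_\lambda\be)=p_{1,w_0\varpi^\lambda}=v^{-N}\E(\chi_\lambda)$ \cite{Hesselink,Kato,Singularities}.
\item[(F4)] For $g'$ dominant, write $\bff C'_{g'}=\sum_{g\text{ dominant}}n_{g,g'}\,\bff H_g$. Then $n_{g,g'}\in\N[v^{-1}]$ \cite{KT,LW}.
\end{enumerate}
By (F1), the $b_y$ form a $Z$-basis of $\HH\be$, and $\be\HH\cap\HH\be=Z\be$. The case $y=z=1$ of (F1) also shows that $\chi_\lambda$ is bar-invariant and that $\flat$ acts on $Z$ as $*$.

Let $\sO=\sum_i\operatorname{ch}\mathcal O(\mathcal N^\vee)_i\,q^{-i}\in1+q^{-1}R[[q^{-1}]]$. We extend $\E$ continuously to $R((v^{-1}))$. For $\zeta\in R((v^{-1}))$ and $\nu\in X^+$,
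\begin{equation}\label{eq E}
\E(\chi_\nu^*\zeta)\text{ is the coefficient of }\chi_\nu\text{ in }\zeta\,\sO.
\end{equation}

\subsection{The module $\bff\HH\be$}
Put $\bn=\bff H_m\be$. For $\nu\in X^+$ put $m_\nu=\varpi^\nu m=\varpi^{\nu+\rho}w_0$. All the elements $m_\nu r$, $r\in W$, are dominant, and by \eqref{eq normal form},
\begin{equation}\label{eq regular coset}
\bff H_{m_\nu}\be=\sum_{r\in W}v^{\ell(r)-N}\bff H_{m_\nu r}=\sum_{u,r\in W}(-v)^{N-\ell(u)}v^{\ell(r)-N}H_{um_\nu r}.
\end{equation}
The elements $um_\nu r$ are pairwise distinct. In particular $\bn\neq0$. The next lemma is standard.

\begin{lem}\label{lem fHe}
\begin{enumerate}
\item[(a)] We have $\bff\theta_\mu\be=v^N\chi_{\mu-\rho}\bn$ for all $\mu\in X$. Hence $\bff\HH\be$ is free over $Z$ on $\bn$, and $\bff H_{m_\nu}\be=\chi_\nu\bn$.
\item[(b)] If $\ell(g)\leq\ell(m)$ and $g\neq m$, then $\bff H_g\be=0$. Hence $\bn$ is bar-invariant.
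\end{enumerate}
\end{lem}
\begin{proof}
The element $\theta_\mu+\theta_{s\mu}$ commutes with $H_s$, which acts on $\bff$ and on $\be$ by different scalars. So $\bff\theta_{s\mu}\be=-\bff\theta_\mu\be$. Let $\Alt$ denote antisymmetrization over $W$. Since $\Alt(\theta_\mu)=\chi_{\mu-\rho}\Alt(\theta_\rho)$, we get $\bff\theta_\mu\be=\chi_{\mu-\rho}\bff\theta_\rho\be$. Now use $H_{m_\nu}=\theta_{\nu+\rho}H_{w_0}^{-1}$ to obtain (a).

For (b), write $g$ as in \eqref{eq normal form}. By (a), $\bff H_g\be=0$ unless $\gamma-\rho\in X^+$. In that case $\ell(g)\geq\ell(\varpi^\rho)-N=\ell(m)$, with equality only for $g=m$. Finally, $\overline{H_m}-H_m$ is a combination of shorter $H_g$.
\end{proof}

\section{Formulas for the lowest two-sided cell}
\subsection{Reduction to matrix coefficients}
Define matrices $M(\xi)$, for $\xi\in\HH$, and $\Gamma$ in $\Mat_B(Z)$ by
\[
\xi b_z=\sum_{y\in B}M(\xi)_{y,z}\,b_y,\qquad b_y^\flat b_z=\Gamma_{y,z}\,\be.
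\]
Applying $\flat$ gives $\Gamma_{y,z}^*=\Gamma_{z,y}$. The coefficient of $\chi_\nu$ in $\Gamma_{y,z}$ is $h_{w_0y,\,z^{-1}w_0,\,w_0\varpi^\nu}$, and $t_{w_0y}t_{z^{-1}w_0}=\delta_{y,z}t_{w_0}$ by (F2). Therefore
\begin{equation}\label{eq Gram leading}
\Gamma\in v^N\left(1+v^{-1}\Mat_B(R[v^{-1}])\right),
\end{equation}
and $\Gamma$ is invertible over $R((v^{-1}))$.

\begin{lem}\label{lem reduction}
Let $w=y^{-1}w_0\varpi^\lambda z$. Then
\begin{align}
\psi^{-1}(t_w)&=\sum_{z'\in B}\chi_\lambda\,(\Gamma^{-1})_{z,z'}\,C'_{y^{-1}w_0z'},\label{eq inverse}\\
a_{x,w}&=\frac{v^{-\ell(x)}}{P_W(q)}\,\E\!\left(\chi_\lambda\,M(H_{x^{-1}})_{z,y}\right).\label{eq a via M}
\end{align}
\end{lem}
\begin{proof}
By (F1), $\xi C'_{z^{-1}w_0z}=\sum_yM(\xi)_{y,z}\,C'_{y^{-1}w_0z}$. So under (F2), the $J_0$-component of $\psi(\xi)$ is $M(\xi)$, as in \cite{XiIII}. The $C'_w$ with $w\in\cc_0$ span a two-sided ideal $\HH_0$, and $\psi(\HH_0)\subset J_0\otimes\A$. Since $C'_wb_{z'}=\chi_\lambda\Gamma_{z,z'}b_y$, we have
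\[
\psi(C'_w)=\chi_\lambda E_{y,z}\Gamma.
\]
The right side of \eqref{eq inverse} converges, by (F1). Its image under $\psi$ is $\chi_\lambda E_{y,z}\Gamma^{-1}\Gamma=t_w$. This proves \eqref{eq inverse}.

Next, $b_yb_z^\flat=v^{-N}P_W(q)P_y\be P_z^\flat$. Using (F1), the trace property, and (F3), we find
\[
P_W(q)\,\tau(C'_w)=v^N\tau(\chi_\lambda b_z^\flat b_y)=\E(\chi_\lambda\Gamma_{z,y})=\E\left(\tr\psi(C'_w)\right).
\]
By linearity and continuity, $P_W(q)\tau(\xi)=\E(\tr\psi(\xi))$ for all $\xi$ in the closure of $\HH_0$. Take $\xi=\psi^{-1}(t_w)H_{x^{-1}}$. Then $\tau(\xi)=v^{\ell(x)}a_{x,w}$ and $\psi(\xi)=\chi_\lambda E_{y,z}M(H_{x^{-1}})$, which gives \eqref{eq a via M}.
\end{proof}

\subsection{The dual basis}
For $z\in B$ put $f_z=C_{w_0\hat z}$. By \eqref{eq sigma}, $f_z=\pm\sigma(b_{\hat z})=\bff Q_z$, where $Q_z$ is $H_{\hat z}$ plus a combination of shorter $H_g$. Note that $f_m=\bff$.

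\begin{prop}\label{prop duality}
For $y,z\in B$ we have $f_zb_y=\delta_{y,z}\bn$. Consequently
\begin{equation}\label{eq matrix coefficient}
f_z\,\xi\,b_y=M(\xi)_{z,y}\,\bn\qquad(\xi\in\HH).
\end{equation}
Moreover,
\begin{equation}\label{eq Gram inverse}
(\Gamma^{-1})_{y,z}=\det(yz)\,\Gamma_{\hat y,\hat z}\,\frac{\sO}{P_W(q)}.
\end{equation}
\end{prop}
\begin{proof}
Define $\Pi\in\Mat_B(Z)$ by $f_zb_y=\Pi_{z,y}\bn$. It is invariant under $v\mapsto v^{-1}$, because $f_z$, $b_y$, $\bn$ and the $\chi_\nu$ are bar-invariant. By \eqref{eq box}, $Q_yP_y$ is $H_m$ plus shorter terms. So $\Pi_{y,y}=1$ by Lemma \ref{lem fHe} (b). We must show that the other entries vanish.

\emph{Step 1.} Define $\Delta\in Z$ by $\be H_m\bn=\Delta\be$. We claim that
\begin{equation}\label{eq Delta}
\Delta\,\sO=(-1)^NP_W(q).
\end{equation}
For $\nu\in X^+$, (F3), the trace property and Lemma \ref{lem fHe} (a) give
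\[
\E(\chi_\nu\Delta)=v^N\tau(\be H_m\chi_\nu\bn)=P_W(q)\,\tau(H_m\,\bff H_{m_\nu}\be).
\]
As $m^{-1}=m$, the last trace is the coefficient of $H_m$ in \eqref{eq regular coset}, which is $(-1)^N\delta_{\nu,0}$. Now \eqref{eq Delta} follows from \eqref{eq E}.

\emph{Step 2.} Applying $\sigma$ to $b_{\hat z}^\flat b_{\hat y}=\Gamma_{\hat z,\hat y}\be$ gives
\[
f_yf_z^\flat=\Gamma'_{y,z}\,\bff,\qquad\text{where}\quad\Gamma'_{y,z}=(-1)^N\det(yz)\,\Gamma_{\hat y,\hat z}.
\]
Expand $f_z^\flat H_m\be=\sum_{y'}K_{y',z}b_{y'}$ with $K\in\Mat_B(Z)$. Multiplying on the left by $f_y$ shows that $\Pi K=\Gamma'$. Multiplying on the left by $b_y^\flat$ instead gives
\[
(\Gamma K)_{y,z}\,\be=(f_zb_y)^\flat H_m\be=\Pi_{z,y}^*\,\be H_m\bff H_m\be=\Delta\,\Pi_{z,y}^*\,\be.
\]
Thus $\Gamma K=\Delta\Pi^\vee$, where $\Pi^\vee_{y,z}=\Pi_{z,y}^*$. Eliminating $K$ and using \eqref{eq Delta}, we obtain
\begin{equation}\label{eq Pi}
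\left(\Pi\,\Gamma^{-1}\Pi^\vee\right)_{y,z}=\det(yz)\,\Gamma_{\hat y,\hat z}\,\frac{\sO}{P_W(q)}.
\end{equation}

\emph{Step 3.} By \eqref{eq Gram leading}, the matrix on the right of \eqref{eq Pi} has leading term $v^{-N}$ times the identity. Let $v^j\Pi_j$ be the leading term of $\Pi$, with $0\neq\Pi_j\in\Mat_B(R)$. The matrix on the left is $v^{2j-N}\Pi_j\Pi_j^\vee$ plus lower terms. The coefficient of $\chi_0$ in $\tr(\Pi_j\Pi_j^\vee)$ is the sum of the squares of the coefficients of all entries of $\Pi_j$ in the basis $\{\chi_\nu\}$, so it is positive. Hence $j=0$, and this sum of squares equals $\#B$. Bar-invariance now gives $\Pi=\Pi_0$. The diagonal entries already contribute $\#B$ to the sum, so $\Pi=1$. Then \eqref{eq Pi} is \eqref{eq Gram inverse}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm formula} and \ref{thm KL}}
\begin{proof}[Proof of Theorem \ref{thm formula}]
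Apply $\sigma$ to \eqref{eq beta}, with $\hat z$ in place of $y$. By \eqref{eq sigma} this gives
\begin{equation}\label{eq dual beta}
f_zH_u=\varepsilon\,\bff\,\beta_{u,\hat z}^*.
\end{equation}
By \eqref{eq normal form}, $H_{x^{-1}}=H_u\theta_\gamma H_r^{-1}$. So \eqref{eq matrix coefficient} and Lemma \ref{lem fHe} (a) give
\[
M(H_{x^{-1}})_{z,y}\,\bn=\varepsilon\,\bff\,\beta_{u,\hat z}^*\theta_\gamma\beta_{r,y}\,\be
=\varepsilon v^N\sum_{\mu,\nu}\beta_{r,y}(\mu)\beta_{u,\hat z}(\nu)\,\chi_{\gamma+\mu-\nu-\rho}\,\bn.
\]
Substitute this into \eqref{eq a via M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm KL}]
By \eqref{eq inverse} and (F1), only elements $x=y^{-1}w_0\varpi^\nu z'$ occur, and $c_{x,w}$ is the coefficient of $\chi_\nu$ in $\chi_\lambda(\Gamma^{-1})_{z,z'}$. By \eqref{eq Gram inverse} and \eqref{eq E},
\[
c_{x,w}=\det(zz')\,\E\!\left(\chi_\lambda\chi_\nu^*\Gamma_{\hat z,\hat z'}\right)/P_W(q).
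\]
Put $x_1=w_0\varpi^\lambda\hat z$ and $x_2=w_0\varpi^\nu\hat z'$. By (F1), $\chi_\lambda\chi_\nu^*\Gamma_{\hat z,\hat z'}\be=C'_{x_1}(C'_{x_2})^\flat$. By (F3),
\[
\E\!\left(\chi_\lambda\chi_\nu^*\Gamma_{\hat z,\hat z'}\right)=v^N\sum_{g\in\Waff}p_{g,x_1}p_{g,x_2}
=v^NP_W(q^{-1})\sum_{g\text{ dominant}}p_{w_0g,x_1}\,p_{w_0g,x_2}.
\]
Here we used that $p_{uw_0g,x_i}=v^{-\ell(u)}p_{w_0g,x_i}$ for $u\in W$ and $g$ dominant. The sum is finite, and $P_W(q^{-1})=q^{-N}P_W(q)$. If the sum is nonzero, then $x_1^{-1}x_2$ lies in the subgroup generated by the simple reflections, and hence so does $w^{-1}x$. Therefore $\det(zz')=\det(w^{-1}x)=(-1)^{\ell(x)-\ell(w)}$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm positivity} and Corollary \ref{cor canonical}}
Call an element of $Z$ \emph{positive} if it lies in $\sum_{\nu\in X^+}\N[v^{\pm1}]\chi_\nu$. If $\zeta$ is positive, then $\E(\chi_\lambda\zeta)\in\N[v^{\pm1}]$.

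\begin{lem}\label{lem antispherical}
If $g$ is dominant and $y\in B$, then $\bff H_gb_y=v^N\sum_{\nu\in X^+}n_{g,\varpi^{\nu+\rho}y}\,\chi_\nu\bn$. In particular, it is a positive multiple of $\bn$.
\end{lem}
\begin{proof}
On $\bff\HH$ consider the form $(\xi,\eta)=\tau(\xi\eta^\flat)/P_W(q)$. The $\bff H_g$ with $g$ dominant are an orthonormal basis, and $(\xi\xi',\eta)=(\xi,\eta\xi'^\flat)$ for $\xi'\in\HH$. By \eqref{eq regular coset}, $(\chi_{\nu'}\bn,\bff H_{m_\nu})=v^{-N}\delta_{\nu,\nu'}$. So the coefficient of $\chi_\nu\bn$ in $\bff H_gb_y$ is
\[
v^N(\bff H_gb_y,\bff H_{m_\nu})=v^N(\bff H_g,\bff H_{m_\nu}b_y^\flat).
\]
By Proposition \ref{prop duality}, $\bn=\bff b_m$. Hence by (F1),
\begin{equation}\label{eq tilting}
\bff H_{m_\nu}b_y^\flat=\chi_\nu\bn P_y^\flat=\bff\,\chi_\nu b_mP_y^\flat=\bff C'_{\varpi^{\nu+\rho}y}.
\end{equation}
Now apply (F4).
\end{proof}

\begin{lem}\label{lem beta}
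Let $u\in W$, $y\in B$ and $\mu\in X$.
\begin{enumerate}
\item[(a)] For $\gamma$ sufficiently dominant, $\beta_{u,y}(\mu)=n_{\varpi^\gamma u^{-1},\,\varpi^{\gamma+\mu}y}\in\N[v^{-1}]$.
\item[(b)] If $\beta_{u,y}(\mu)\neq0$, then $k_\alpha(\varpi^{-\mu}u^{-1})\geq-\size(y)-1$ for all $\alpha>0$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\gamma$ sufficiently dominant, Lemma \ref{lem fHe} (a) gives
\[
\bff H_{\varpi^\gamma u^{-1}}b_y=\bff\theta_\gamma\beta_{u,y}\be=v^N\sum_\mu\beta_{u,y}(\mu)\chi_{\gamma+\mu-\rho}\bn,
\]
and all the weights $\gamma+\mu-\rho$ that occur are dominant. Comparing with Lemma \ref{lem antispherical} proves (a).

By (a) and \eqref{eq tilting}, $\beta_{u,y}(\mu)$ is the coefficient of $\bff H_{\varpi^\gamma u^{-1}}$ in $\bff H_{\varpi^{\gamma+\mu}w_0}C'_{w_0y}$. This product is a combination of the $\bff H_{\varpi^{\gamma+\mu}w_0g}$ with $g\leq w_0y$, and these indices are all dominant for large $\gamma$. So $\beta_{u,y}(\mu)\neq0$ implies $\varpi^{-\mu}u^{-1}=w_0g$ for some $g\leq w_0y$.

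The set $D=\{p\mid|\pair{p}{\alpha^\vee}|<\size(y)+1\text{ for all }\alpha\}$ is convex and $W$-stable, and it contains $w_0yA_0$. Suppose that $s$ is the reflection in an $\alpha$-hyperplane separating $A_0$ from $g'A_0$. For $p\in g'A_0$, the point $sp$ lies on the segment from $p$ to $s_\alpha p$. So $\{g'\mid g'A_0\subset D\}$ is a lower set in the Bruhat order. Hence $w_0gA_0\subset D$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm positivity} and Corollary \ref{cor canonical}]
Put $g=x^{-1}=u\varpi^\gamma r^{-1}$ and $F=M(H_g)_{z,y}$. By \eqref{eq a via M}, it is enough to show that $\varepsilon F$ is positive in case (a), and that $F$ or $-F$ is positive in case (b).

Note that $\depth(g)=\depth(x)$. The alcoves $u^{-1}A_0$ and $u^{-1}gA_0$ are separated by at least $\depth(x)$ hyperplanes in each root direction. Since $k_\alpha(u^{-1})\leq0\leq k_\alpha(\varpi^\gamma r^{-1})$, this says that
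\begin{equation}\label{eq depth}
k_\alpha(\varpi^\gamma r^{-1})\geq k_\alpha(u^{-1})+\depth(x)\qquad\text{for all }\alpha>0.
\end{equation}

\emph{The case $\depth(x)>\size(\hat z)$.} By \eqref{eq matrix coefficient} and \eqref{eq dual beta},
\[
\varepsilon F\bn=\sum_\nu\beta_{u,\hat z}(\nu)\,\bff\theta_{\gamma-\nu}H_r^{-1}b_y.
\]
If $\beta_{u,\hat z}(\nu)\neq0$, then \eqref{eq depth} and Lemma \ref{lem beta} (b) give
\[
k_\alpha(\varpi^{\gamma-\nu}r^{-1})\geq k_\alpha(\varpi^{-\nu}u^{-1})+\depth(x)\geq0.
\]
So $\varpi^{\gamma-\nu}r^{-1}$ is dominant, and $\theta_{\gamma-\nu}H_r^{-1}=H_{\varpi^{\gamma-\nu}r^{-1}}$. By Lemmas \ref{lem antispherical} and \ref{lem beta} (a), $\varepsilon F$ is positive.

\emph{The case $\depth(x)>\size(y)$.} Let $\varsigma$ be the composition of $\sigma$ with the bar involution. It is an anti-automorphism with $\varsigma(H_g)=\det(g)H_{g^{-1}}$ and $\varsigma(\bn)=\det(m)\bn$, and it preserves the positive elements of $Z$. Applying it to $f_zH_gb_y=F\bn$ gives
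\begin{equation}\label{eq symmetry}
\varsigma(F)=\det(ygz)\,M(H_{g^{-1}})_{\hat y,\hat z}.
\end{equation}
By \eqref{eq depth},
\[
k_\alpha(\varpi^{-\gamma}u^{-1})=k_\alpha(u^{-1})-\pair{\gamma}{\alpha^\vee}\leq k_\alpha(u^{-1})-k_\alpha(\varpi^\gamma r^{-1})\leq-1.
\]
So $g^{-1}$ is the product of $rw_0\in W$ and the dominant element $w_0\varpi^{-\gamma}u^{-1}$. The first case, applied to $(g^{-1},\hat y,\hat z)$ in place of $(g,z,y)$, shows that $\det(rw_0y)M(H_{g^{-1}})_{\hat y,\hat z}$ is positive. Since $\det(rw_0y)\det(ygz)=\det(uw_0z)=\varepsilon$, the element $\varepsilon F$ is positive. Together with \eqref{eq box}, this proves (a).

\emph{The case $k=0$.} If $\size(\hat z)=0$, then $\ell(\hat z)=0$ and $f_z=\bff H_{\hat z}$. Write $\hat zg=u_1g_1$ with $u_1\in W$ and $g_1$ dominant. Then
\[
F\bn=(-v)^{-\ell(u_1)}\bff H_{g_1}b_y,
\]
and Lemma \ref{lem antispherical} applies. If $\size(y)=0$, we reduce to this situation by \eqref{eq symmetry}. This proves (b). For $z=m$ we have $u_1=u$ and $g_1=\varpi^\gamma r^{-1}$. The last display, Lemma \ref{lem antispherical} and \eqref{eq a via M} then give Corollary \ref{cor canonical}.
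\end{proof}

\section{Failure of positivity near the walls}
We prove Theorem \ref{thm failure} by evaluating the formula of Theorem \ref{thm formula}. For $s=s_\alpha$, relation \eqref{eq Bernstein} gives
\begin{equation}\label{eq rules}
H_s^{-1}\theta_\mu\be=
\begin{cases}
v^{-1}\theta_\mu\be&\text{if }\pair{\mu}{\alpha^\vee}=0,\\
v\,\theta_{s\mu}\be&\text{if }\pair{\mu}{\alpha^\vee}=1,\\
\left(v\,\theta_{s\mu}+(v-v^{-1})\theta_{\mu-\alpha}\right)\be&\text{if }\pair{\mu}{\alpha^\vee}=2.
\end{cases}
\end{equation}

\subsection{Type $\tilde A_2$}
Here $N=h=3$ and $m=s_0$. We write weights in the basis of fundamental weights. We have $b_{s_0}=C'_{s_0}\be=(\theta_\rho H_{w_0}^{-1}+v^{-1})\be$, and \eqref{eq rules} gives
\begin{equation}\label{eq A2 table}
\begin{gathered}
\beta_{1,s_0}=v^{-1}+v^{-3}\theta_\rho,\qquad\beta_{s_1,s_0}=v^{-2}(1+\theta_{\alpha_2}),\qquad\beta_{w_0,s_0}=v^{-2}+\theta_{-\rho},\\
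\beta_{s_1s_2,s_0}=v^{-1}(1+\theta_{-\alpha_2}),\qquad\beta_{s_2s_1,s_0}=v^{-1}(1+\theta_{-\alpha_1}).
\end{gathered}
\end{equation}
Also $\beta_{u,1}=v^{-\ell(u)}$. In both examples below we take $y=s_0$ and $z=1$, so that $\hat z=s_0$.

\begin{proof}[Proof of Theorem \ref{thm failure} (a)]
Let $\lambda=0$ and $x=x^{-1}=s_1s_0s_1$, which has depth $1$. Then $u=s_1$, $\gamma=\rho$, $r=s_2s_1$ and $\varepsilon=1$. Since $\beta_{r,y}\beta_{u,\hat z}^*=v^{-3}(1+\theta_{-\alpha_1})(1+\theta_{-\alpha_2})$, we get
\[
\varepsilon P_W(q)\,a_{x,w}=v^{-3}\,\E(\chi_0+\chi_{-\alpha_1}+\chi_{-\alpha_2}+\chi_{-\rho})=v^{-3}(1-1-1+0)=-v^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm failure} (b)]
Let $\lambda=(0,2)$, $u=s_1s_2$, $\gamma=(1,2)$ and $r=s_1$. Then $\ell(x)=7$, $\varepsilon=-1$ and $\beta_{r,y}\beta_{u,\hat z}^*=v^{-3}(1+\theta_{\alpha_2})^2$. The characters that occur are $\chi_{(0,1)}$, $\chi_{(-1,3)}=0$ and $\chi_{(-2,5)}=-\chi_{(0,4)}$. Therefore
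\[
v^7P_W(q)\,a_{x,w}=\E\left(\chi_{(0,2)}(\chi_{(0,4)}-\chi_{(0,1)})\right)
=\E\left(\chi_{(0,6)}+\chi_{(1,4)}+\chi_{(2,2)}-\chi_{(0,3)}-\chi_{(1,1)}\right).
\]
For $i\equiv j\pmod3$, the generalized exponents of the representation of $\SL_3$ of highest weight $(i,j)$ are the integers from $\max(i,j)$ to $i+j$. So the right side is $q^{-6}+q^{-5}+2q^{-4}-q^{-1}$.
\end{proof}

\subsection{Type $\tilde A_3$}
\begin{proof}[Proof of Theorem \ref{thm failure} (c)]
Here $N=6$ and $X=\Z^4/\Z(1,1,1,1)$. Write $\theta_\mu=e_1^{\mu_1}\cdots e_4^{\mu_4}$. Let $\omega=\omega^{-1}$ be the element of length zero given by
\[
\omega(p_1,p_2,p_3,p_4)=(1+p_3,1+p_4,p_1,p_2).
\]
The elements $y=\omega s_2s_3$ and $\hat z=\omega s_2s_3s_1$ lie in $B$. We have $b_\omega=v^{-4}e_1e_2\be$, and the Kazhdan--Lusztig multiplication rule gives $b_y=(C'_{s_3}C'_{s_2}-1)b_\omega$ and $b_{\hat z}=C'_{s_1}b_y$. Using $C'_s=H_s^{-1}+v$ and \eqref{eq rules}, we find
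\[
\beta_{1,y}=v^{-2}e_1(e_2+e_3+e_4),\qquad\beta_{1,\hat z}=(v^{-1}+v^{-3})e_1e_2+v^{-1}(e_1+e_2)(e_3+e_4).
\]
The element $b_{\hat z}$ is bar-invariant, and $\overline{\theta_\mu}=H_{w_0}\theta_{w_0\mu}H_{w_0}^{-1}$ \cite{Singularities}. Hence $\beta_{w_0,\hat z}(w_0\mu)=v^{-6}\,\overline{\beta_{1,\hat z}(\mu)}$, and so
\[
\beta_{w_0,\hat z}^*=v^{-6}\left((v+v^3)e_1e_2+v(e_1+e_2)(e_3+e_4)\right).
\]

Take $\lambda=0$ and $x^{-1}=w_0\varpi^\gamma\in\cc_0$ with $\gamma=(2,2,2,0)$. Then $u=w_0$, $r=1$, $\ell(x)=12$ and $\varepsilon=-1$. As $\theta_\gamma$ is symmetric in $e_1,e_2,e_3$, only those monomials of $\beta_{1,y}\beta_{w_0,\hat z}^*$ contribute in which $e_1,e_2,e_3$ have distinct exponents. These are
\[
v^{-8}\left((2v+v^3)\,e_1^2e_2+v\,e_1e_2^2+2v\,e_1^2e_3\right)e_4.
\]
Since $\gamma+(2,1,0,1)=\rho$ in $X$, the three monomials contribute $\chi_0$, $-\chi_0$ and $-\chi_0$ respectively. Therefore
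\[
P_W(q)\,a_{x,w}=-v^{6-12}\,v^{-8}(v^3-v)=v^{-13}-v^{-11}.\qedhere
\]
\end{proof}

\section{Other two-sided cells}
\begin{proof}[Proof of Theorem \ref{thm subregular}]
In type $\tilde A_2$ the distinguished involutions are $1$, $s_0$, $s_1$, $s_2$, and the six elements $y^{-1}w_0y$ with $y\in B$ \cite{CellsI}. The element $d=s_0w_0s_0=m^{-1}w_0m$ has length $5$, and $s_0$ is its only left descent. Taking the coefficient of $C'_d$ in $\psi^{-1}(1_J)=C'_1$ gives
\begin{equation}\label{eq sum}
c_{d,1}+c_{d,s_0}+c_{d,s_1}+c_{d,s_2}+\sum_{y\in B}c_{d,\,y^{-1}w_0y}=0.
\end{equation}
By Theorem \ref{thm KL}, only $y=m$ contributes to the last sum, and it contributes $v^{-3}p_{w_0,w_0}^2=v^{-3}$.

For a simple reflection $s$, the definition of $\psi$ gives $\psi(C'_s)t_s=(v+v^{-1})t_s$. So $\psi^{-1}(t_s)$ is a left multiple of $C'_s$, in the sense that it equals $C'_s\xi$ for some $\xi$ in the completion. It therefore involves only those $C'_x$ with $sx<x$. Hence $c_{d,s_1}=c_{d,s_2}=0$.

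Similarly, $\psi(C'_s)t_1=0$ for every simple reflection $s$. So $\eta=\psi^{-1}(t_1)$ satisfies $H_s\eta=-v^{-1}\eta$. Let $W'\subset\Waff$ be the subgroup generated by the simple reflections. The map $\psi$ respects the gradings by $\Waff/W'$, so $\eta$ is supported on $W'$. It follows that
\[
\eta=\kappa\sum_{x\in W'}(-v)^{-\ell(x)}H_x
\]
for some $\kappa\in\Z((v^{-1}))$. As $\eta$ is a nonzero idempotent, $\kappa^{-1}=\sum_{x\in W'}q^{-\ell(x)}=1+O(v^{-2})$. Now $H_x-C'_x$ is a combination of the $C'_g$ with $g<x$, with coefficients in $v^{-1}\Z[v^{-1}]$. Therefore $c_{d,1}=-v^{-5}+O(v^{-6})$. Substituting into \eqref{eq sum} gives $c_{d,s_0}=-v^{-3}+v^{-5}+O(v^{-6})$.
\end{proof}

\end{document}
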